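\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\BS}{\mathcal{BS}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Leray solutions and spontaneous energy production \\ under diffusion-free boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite energy solutions of the unforced Navier-Stokes equations when the normal part of $u$ and the tangential part of $\Delta u$ vanish at the boundary. Dormy and G\'erard-Varet constructed strong solutions for these `diffusion-free' conditions, and left open whether Leray's theory extends to them. We prove that it does in dimension two, once the initial slip velocity is included in the data, and that it breaks down in dimension three. In a ball, or in any smooth bounded convex domain of revolution:
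(i) global smooth solutions whose data tend to zero in $H^s$ for all $s<1/2$ acquire arbitrarily large kinetic energy in arbitrarily short time;
(ii) a fluid at rest, with zero slip, can reach any prescribed energy within any prescribed time, along a solution that belongs to the energy class and is smooth for $t>0$;
(iii) for generic data in a class of finite energy swirl-free flows with nonnegative vorticity, the energy of every regular approximation in that class diverges instantly.
All three effects come from a microscopic vortex ring hitting the wall, whose circulation survives up to macroscopic scales.
\end{abstract}

\section*{Introduction}

We consider the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\pa_t u+u\cdot\na u+\na p-\nu\Delta u=0,\qquad \dv u=0\quad\text{in }\Omega,
\end{equation}
in a smooth, bounded, simply connected domain $\Omega\subset\R^d$, with the boundary conditions
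\begin{equation}\label{BC}
u\cdot n\vert_{\pa\Omega}=0,\qquad
\Delta u\cdot\tau\vert_{\pa\Omega}=0\ \ (d=2),\qquad
\Delta u\times n\vert_{\pa\Omega}=0\ \ (d=3).
\end{equation}
Here $n$ is the outward normal and $\tau$ the counterclockwise tangent. Lin and Kerswell \cite{LK} advocated these `diffusion-free' conditions as a way to weaken boundary layers in computations of nearly inviscid flows, notably in a sphere. Their mathematical study was initiated by Dormy and G\'erard-Varet \cite{DGV}. They proved global well-posedness for initial vorticity in $L^2$ when $d=2$, local well-posedness for initial vorticity in $H^2$ when $d=3$, and showed in a half-plane that the boundary layer has amplitude $\nu$.

They also pointed out the price of \eqref{BC}. With $D(u)$ the symmetric gradient, the energy balance is
\begin{equation}\label{balance}
\frac12\frac{d}{dt}\int_\Omega|u|^2+2\nu\int_\Omega|D(u)|^2=2\nu\int_{\pa\Omega}D(u)n\cdot u ,
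\end{equation}
and the work of the wall, on the right-hand side, has no sign. An example in \cite{DGV} shows that the energy can increase for a while. For this reason the existence of Leray solutions \cite{Leray}, and the very meaning of \eqref{BC} for such solutions, are stated there as open problems in both dimensions. Behind them is a question that matters for any use of \eqref{BC}: is the work of the wall a controlled correction, or can it drive the flow?

We show that the answer depends on the dimension. For $d=2$ the problem is globally well-posed in the energy class. For $d=3$ the energy obeys no a priori bound in terms of supercritical Sobolev norms of the data, even for small data and short times, and the wall can set a fluid at rest into arbitrarily strong motion.

Non-uniqueness is by now well documented for \eqref{NS} without boundary. It was obtained below the energy class by Buckmaster and Vicol \cite{BV}, and for Leray solutions with a force by Albritton, Bru\'e and Colombo \cite{ABC}. For unforced solutions with singular data, see \cite{HWY,HQSZ,CIJP}. Closest in spirit to our result is the instantaneous blow-up from smooth data found by Cheskidov, Dai and Palasek \cite{CDP} on the torus, which takes place outside the Leray-Hopf class. The effect described here is of a different kind. On the torus, or under no-slip or stress-free conditions, the energy identity forces a solution that is smooth for $t>0$ and tends to $0$ in $L^2$ as $t\to0$ to vanish. A better analogy is the semilinear heat equation in supercritical spaces, which has nontrivial solutions with zero data \cite{HW} and nonnegative data without nonnegative solution \cite{Wei,BCz}.

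The mechanism is the following. Place a vortex ring of radius $\lambda\ll1$ at distance $\lambda$ from the wall, heading towards it. Under \eqref{BC} the wall absorbs none of its circulation, which can only be lost through the axis of the ring. In the linear regime this takes a time of order $\lambda^2/\nu$. At large Reynolds number, however, the ring spreads along the wall and escapes from the axis. We prove that a Reynolds number equal to a power of $|\log\lambda|$ is enough for the circulation to survive until it carries a macroscopic energy. The proof does not follow the flow in detail and uses no stability analysis. It rests on an entropy inequality and on a moment identity.

\section{Statement of the results}

Replacing $u$ by $\nu^{-1}u(t/\nu,\cdot)$, we take $\nu=1$. We denote by $L^2_\sigma$ the space of divergence-free fields of $L^2(\Omega)$ that are tangent to $\pa\Omega$, and by
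$$\cE_T=L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1(\Omega))$$
the energy class.

\subsection{Weak formulation}

In terms of $\omega=\curl u$, the conditions on $\Delta u$ in \eqref{BC} read $\pa_n\omega=0$ if $d=2$ and $\curl\omega\times n=0$ if $d=3$, see \cite{DGV}. They can be transferred to test functions. We call $u\in\cE_T$ a \emph{weak solution} with initial vorticity $\omega_0\in(H^1(\Omega))'$ if
\begin{align}
\int_0^T\!\!\int_\Omega\omega\,(\pa_t\varphi+u\cdot\na\varphi+\Delta\varphi)&=-\langle\omega_0,\varphi(0)\rangle&&(d=2),\label{weak2}\\
\int_0^T\!\!\int_\Omega\omega\cdot(\pa_t\varphi+u\cdot\na\varphi-\curl\curl\varphi)+(\omega\cdot\na u)\cdot\varphi&=-\langle\omega_0,\varphi(0)\rangle&&(d=3),\label{weak3}
\end{align}
for all $\varphi\in C^\infty_c([0,T)\times\overline\Omega)$ such that $\pa_n\varphi=0$, resp. $\curl\varphi\times n=0$, on $\pa\Omega$. Every term is integrable when $u\in\cE_T$. The trace, resp. tangential trace, of $\varphi$ is arbitrary, so that for smooth $u$ the definition is equivalent to \eqref{NS}-\eqref{BC}. We impose no energy inequality, since smooth solutions may violate it.

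The functional $\omega_0$ is built from an initial velocity $u_0\in L^2_\sigma$ and an \emph{initial slip}, that is a tangent field $g_0\in H^{-1/2}(\pa\Omega)$:
\begin{equation}\label{data}
\langle\omega_0,\varphi\rangle=
\begin{cases}
-\int_\Omega u_0\cdot\na^\perp\varphi+\langle g_0\cdot\tau,\varphi\rangle_{\pa\Omega}&(d=2),\\[1mm]
\phantom{-}\int_\Omega u_0\cdot\curl\varphi+\langle n\times g_0,\varphi\rangle_{\pa\Omega}&(d=3),
\end{cases}
\end{equation}
with $\na^\perp=(-\pa_2,\pa_1)$. If $u_0\in W^{1,q}(\Omega)$ with $q\ge6/5$ and $g_0$ is its trace, then $\omega_0=\curl u_0$.

\subsection{The Cauchy problem in the energy class}

\paragraph{2D setting.}

\begin{thm}\label{thm2d}
Let $d=2$, $T>0$. For all $(u_0,g_0)\in L^2_\sigma\times H^{-1/2}(\pa\Omega)$ there is a unique weak solution $u\in\cE_T$. It belongs to $C([0,T];L^2_\sigma)$, satisfies $u(0)=u_0$, and depends continuously on $(u_0,g_0)$ in $\cE_T$. Conversely, any $u\in\cE_T$ that satisfies \eqref{weak2} for the test functions vanishing near $t=0$ is the weak solution associated with a unique pair $(u_0,g_0)$.
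\end{thm}

\begin{rem}
Every $u_0\in L^2_\sigma$ thus has global Leray solutions, and they are parametrized by $g_0$. The slip is an independent datum because \eqref{BC} is an evolution equation for the trace of $u$. With zero velocity and zero slip, a planar fluid stays at rest.
\end{rem}

\paragraph{3D setting.}
Let $\Omega\subset\R^3$ be smooth, bounded, convex and invariant under rotations around the $z$ axis, for instance a ball. We put its highest point on the axis at the origin, so that $\Omega\subset\{z<0\}$, and use cylindrical coordinates $(r,\theta,z)$. All scalar functions below are independent of $\theta$. Given such a function $\xi$, let $U[\xi]$ be the divergence-free field, tangent to $\pa\Omega$, such that
$$\curl U[\xi]=r\,\xi\,e_\theta .$$
Each bounded $\xi_0$ generates a global solution $u=U[\xi]$ of \eqref{NS}-\eqref{BC}, with $\xi$ bounded and smooth for $t>0$, see Lemma \ref{lemreg}. We call it the \emph{regular solution}. In all the statements that follow, \emph{the initial slip is the trace of the initial velocity}, so that the freedom seen in Theorem \ref{thm2d} plays no role.

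Fix $\phi\in C_c^\infty((1,2)\times(-2,-1))$ with $\phi\ge0$ and $\iint\phi\,r\,dr\,dz=1$. Set
\begin{equation}\label{ring}
\phi_\lambda(r,z)=\lambda^{-3}\phi(r/\lambda,z/\lambda),\qquad\gamma_\lambda=|\log\lambda|^{\kappa+2},\qquad\kappa=121 .
\end{equation}
For small $\lambda$, the function $\gamma_\lambda\phi_\lambda$ belongs to $C_c^\infty(\Omega)$ and describes a vortex ring of circulation $\gamma_\lambda$. We have not tried to optimize $\kappa$.

\begin{thm}[Inflation of the energy]\label{thminf}
Let $\bar\xi_0\in L^\infty(\Omega)$, and let $u^\lambda$ be the regular solution with datum $\bar\xi_0+\gamma_\lambda\phi_\lambda$. As $\lambda\to0$, one has $u^\lambda(0)\to U[\bar\xi_0]$ in $W^{1,q}(\Omega)$ for all $q<3/2$, whereas
$$\max_{0\le t\le T}\|u^\lambda(t)\|_{L^2}\longrightarrow+\infty\qquad\text{for every }T>0 .$$
\end{thm}

\begin{rem}
For $\bar\xi_0=0$, the $u^\lambda$ are smooth on $[0,\infty)\times\overline\Omega$. Their data tend to zero in $H^s(\Omega)$ for all $s<1/2$, and their initial slips tend to zero in $H^{-1/2}(\pa\Omega)$. The exponents $q=3/2$ and $s=1/2$ are the scale invariant ones. The effect is nonlinear, and it requires $\gamma_\lambda\to\infty$: see Remark \ref{remsharp}.
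\end{rem}

\begin{thm}[Spontaneous motion]\label{thmrest}
There is $C_0>0$, depending only on $\Omega$, with the following property. Let $\bar\xi_0\in L^\infty(\Omega)$, $T>0$ and $E>C_0\|\bar\xi_0\|_{L^\infty}$. There exists a global weak solution $u$ with initial velocity $U[\bar\xi_0]$, axisymmetric without swirl, such that
$$u\in C^\infty((0,\infty)\times\overline\Omega)\cap C([0,\infty);W^{1,q}(\Omega))\quad\text{for all }q<\tfrac32,\qquad\max_{0\le t\le T}\|u(t)\|_{L^2}=E .$$
Moreover, $\|u(t)\|_{W^{1,3/2}}$ grows at most like a power of $|\log t|$ as $t\to0$. In particular, every $E>0$ is reached from the state of rest.
\end{thm}

\begin{rem}
Weak-strong uniqueness therefore fails, already for zero data. The solutions are classical for $t>0$ and satisfy \eqref{balance} exactly: all the energy gained is supplied by the wall. Applying the theorem successively on the intervals $[T(1-2^{-k}),T(1-2^{-k-1})]$, $k\ge0$, with levels $E_k\to\infty$, one gets a field that starts from rest, is a weak solution on $(0,T')$ for all $T'<T$, and satisfies $\limsup_{t\to T}\|u(t)\|_{L^2}=\infty$.
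\end{rem}

Our last result concerns existence. Fix $q\in[6/5,3/2)$, and let $X$ be the complete metric space of the functions $\xi\ge0$ such that
$$\|\xi\|_X=\|r\xi\|_{L^q(\Omega)}+\big\||x|\,\xi\big\|_{L^1(\Omega)}<\infty .$$
If $\xi\in X$, then $U[\xi]\in W^{1,q}(\Omega)\subset L^2(\Omega)$. Bounded functions are dense in $X$, and regular solutions that start in $X$ remain in $X$.

\begin{thm}[Generic instantaneous blow-up]\label{thmnon}
There is a dense $G_\delta$ subset of $X$ whose elements $\xi_*$ have the following two properties.
\begin{itemize}
\item[(a)] For every sequence of bounded data $\xi_0^j\to\xi_*$ in $X$ and every $T>0$, the regular solutions satisfy $\max_{[0,T]}\|u^j\|_{L^2}\to+\infty$.
\item[(b)] For no $T>0$ is there a solution $U[\xi]$ of \eqref{NS}-\eqref{BC}, smooth on $(0,T]\times\overline\Omega$, such that $\xi\in C([0,T];X)$ and $\xi(0)=\xi_*$.
\end{itemize}
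\end{thm}

\begin{rem}\label{remscope}
By (a), regularizing such a finite energy datum within its own class never yields a bounded sequence in $\cE_T$, whatever the regularization and however short the time. The theorem does not exclude weak solutions of another kind, for instance solutions that break the symmetry or the sign of the vorticity.
\end{rem}

\section{2D well-posedness}\label{sec2d}

\subsection{Linear and bilinear estimates}

Let $(e_j)$ be an orthonormal basis of $L^2(\Omega)$ with $-\Delta e_j=a_je_j$ and $\pa_ne_j=0$. Let $V^s$ be the space of series $\sum\omega_je_j$ with $\|\omega\|_s^2=\sum(1+a_j)^s\omega_j^2<\infty$. Thus $V^1=H^1$, $V^{-1}=(H^1)'$ and $V^2\subset H^2$.

Let $\BS=\na^\perp\Delta_D^{-1}$, with $\Delta_D$ the Dirichlet Laplacian. It acts on $V^{-1}$ through the restriction of functionals to $H^1_0$, and it is bounded from $V^{-1}$ to $L^2_\sigma$ and from $V^0$ to $H^1$. Given $\omega_0\in V^{-1}$ and $u_0=\BS\omega_0$, the functional $\varphi\mapsto\langle\omega_0,\varphi\rangle+\int u_0\cdot\na^\perp\varphi$ vanishes on $H^1_0$, hence defines an element of $H^{-1/2}(\pa\Omega)$. This inverts \eqref{data}, which is therefore an isomorphism from $L^2_\sigma\times H^{-1/2}(\pa\Omega)$ onto $V^{-1}$.

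By interpolation and the embedding $H^{1/2}\subset L^4$,
$$\|\BS\omega\|_{L^4}\le C\|\omega\|_{-1/2},\qquad\|\na\varphi\|_{L^4}\le C\|\varphi\|_{3/2}.$$
For an interval $J\subset[0,T]$, set $Y_J=L^2(J;V^0)\cap L^4(J;V^{-1/2})$. Define $F(u,\omega)$ by $\langle F(u,\omega),\varphi\rangle=\int\omega\,u\cdot\na\varphi$. H\"older's inequality gives
\begin{equation}\label{bilin}
\|F(u,\omega)\|_{L^{4/3}(J;V^{-3/2})}\le C\|u\|_{L^4(J;L^4)}\|\omega\|_{L^2(J;L^2)},\qquad\|\BS\omega\|_{L^4(J;L^4)}\le C\|\omega\|_{Y_J}.
\end{equation}
Next, the solution of the Neumann heat equation $\pa_t\omega-\Delta\omega=F$ on $J=[t_0,t_1]$ satisfies
\begin{equation}\label{lin}
\|\omega\|_{C(J;V^{-1})}+\|\omega\|_{Y_J}\le C_T\big(\|\omega(t_0)\|_{-1}+\|F\|_{L^{4/3}(J;V^{-3/2})}\big).
\end{equation}
For finite sums of modes this follows from
$$\frac12\frac d{dt}\|\omega\|_{-1}^2+\|\omega\|_0^2\le\|\omega\|_{-1}^2+\|F\|_{-3/2}\|\omega\|_{-1/2},\qquad\|\omega\|_{-1/2}^2\le\|\omega\|_{-1}\|\omega\|_0,$$
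and the general case follows by density.

\subsection{Proof of Theorem \ref{thm2d}}

Let $u\in\cE_T$ satisfy \eqref{weak2} for test functions vanishing near $t=0$. Then $u=\BS\omega$, and $u\in L^4L^4$ by Ladyzhenskaya's inequality. Let $\omega^F$ solve the heat equation with source $F(u,\omega)$ and zero datum. Testing \eqref{weak2} with $\chi(t)e_j$ shows that $\omega-\omega^F=\sum c_je^{-a_jt}e_j$ for some constants $c_j$. This function belongs to $L^2(0,T;L^2)$, so that $\omega_0=\sum c_je_j$ belongs to $V^{-1}$. Hence $\omega\in C([0,T];V^{-1})\cap Y_{[0,T]}$ and
\begin{equation}\label{mild}
\omega(t)=e^{t\Delta}\omega_0+\int_0^te^{(t-s)\Delta}F(\BS\omega,\omega)(s)\,ds .
\end{equation}
Conversely, a solution of \eqref{mild} in $Y_{[0,T]}$ gives a weak solution with datum $\omega_0$, since the test functions take values in $V^2$. This proves the last assertion of the theorem and the continuity of $u$ in time, and reduces the rest to \eqref{mild}.

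By \eqref{bilin}-\eqref{lin}, the integral in \eqref{mild} is a bounded bilinear map on $Y_J$, uniformly in $J$. The $Y_J$ norm of a fixed function tends to zero with $|J|$. Uniqueness follows, and so does local existence, by the contraction principle. The local solution has $\omega(t_1)\in L^2$ for almost every $t_1$. By \cite[Theorem 1.1]{DGV}, an $L^2$ vorticity generates a solution with $\omega\in L^\infty L^2\cap L^2H^1$ on any bounded time interval. This continues our solution up to time $T$.

Finally, split $[0,T]$ into finitely many intervals on which $\|\omega\|_{Y_J}$ is small. On each of them the free evolution of $\omega(t_0)$ is small in $Y_J$, by \eqref{mild}. The contraction therefore applies to all data near $\omega(t_0)$ in $V^{-1}$, with Lipschitz dependence in the norms of \eqref{lin}. This gives the continuity with respect to the data. \qed

\section{3D a priori estimates}\label{sec3d}

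The goal of this section is Proposition \ref{propmain}, which says that a flow of bounded energy cannot carry a large circulation issued from the origin.

\subsection{Swirl-free flows}

Let $\Pi\subset\{r>0\}$ be the meridian section of $\Omega$. It is a convex planar domain, bounded by a segment $A$ of the axis and by a curve $W$, the wall, with arc length $d\sigma$. As $\Omega$ is convex and smooth,
\begin{equation}\label{nr}
0\le n_r\le Cr\quad\text{on }W .
\end{equation}
We set $dm=r\,dr\,dz$. Lebesgue norms are now taken with respect to $dm$, which only changes them by constant factors, and $\|\cdot\|$ is the $L^2$ norm. The symbol $\iint$ denotes integration over $\Pi$ with respect to $dr\,dz$. Constants $C$ depend only on $\Omega$ and $\phi$.

Let $\Delta_*=\pa_r^2-\frac1r\pa_r+\pa_z^2$. The field $U=U[\xi]$ derives from a stream function:
\begin{equation}\label{stream}
U_r=-\frac{\pa_z\psi}r,\quad U_z=\frac{\pa_r\psi}r,\qquad-\Delta_*\psi=r^2\xi,\qquad\psi\vert_W=0,\quad\psi=O(r^2).
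\end{equation}
We shall use the classical div-curl estimate in simply connected domains \cite{AS}:
\begin{equation}\label{divcurl}
\|U[\xi]\|_{W^{1,q}}\le C_q\|r\xi\|_{L^q},\qquad1<q<\infty .
\end{equation}
Since $\curl(r\xi e_\theta)=\frac1r\na(r^2\xi)\times e_\theta$, the condition on $\Delta u$ in \eqref{BC} becomes $\pa_n(r^2\xi)=0$. Hence $u=U[\xi]$ solves \eqref{NS}-\eqref{BC} if and only if $\eta=\xi$ solves
\begin{equation}\label{eqeta}
\pa_t\eta+u\cdot\na\eta=\pa_r^2\eta+\frac3r\pa_r\eta+\pa_z^2\eta\quad\text{in }\Omega,\qquad\pa_n\eta+\frac{2n_r}r\,\eta=0\quad\text{on }\pa\Omega .
\end{equation}
The next lemma adapts the classical theory of \cite{Lad,UY}, and is proved in Appendix \ref{appA}.

\begin{lem}\label{lemreg}
One has $\|U[\xi]\|_{L^\infty}+\|U_r[\xi]/r\|_{L^\infty}\le C\|\xi\|_{L^\infty}$. Let $\xi_0\in L^\infty(\Omega)$ and $T>0$.
\begin{itemize}
\item[(i)] Equation \eqref{eqeta} with $\eta=\xi$, $u=U[\xi]$ has a unique bounded solution $\xi\in C([0,T];L^2)\cap C^\infty((0,T]\times\overline\Omega)$ with datum $\xi_0$. It depends continuously on $\xi_0$ for the $L^\infty$ norms, and it is smooth up to $t=0$ if $\xi_0\in C_c^\infty(\Omega)$.
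\item[(ii)] For this $u$ and any $\eta_0\in L^\infty(\Omega)$, the linear problem \eqref{eqeta} has a unique solution in the same class. It is nonnegative if $\eta_0$ is, and $\|\eta(t)\|_{L^\infty}$ is nonincreasing.
\item[(iii)] On $[\delta,T]\times\overline\Omega$, each derivative of $\xi$ and $\eta$ is bounded in terms of $\delta$, $T$, $\|\xi_0\|_{L^\infty}$ and $\|\eta_0\|_{L^\infty}$.
\end{itemize}
\end{lem}

Multiplied by $r$, the right-hand side of the equation in \eqref{eqeta} is the planar divergence of $r\na\eta+2\eta e_r$. The outward flux of this vector is $0$ on $W$ and $-2\eta$ on $A$. As the transport by $u$ preserves $dm$, we get for $t>0$ and $f$ smooth in $(r^2,z)$
\begin{equation}\label{idf}
\frac d{dt}\int f\eta\,dm=\int(u\cdot\na f+\Delta_*f)\,\eta\,dm-\int_W\pa_nf\;r\eta\,d\sigma-2\int_Af\eta\,dz .
\end{equation}
In the same way, for a smooth function $\Phi$,
\begin{equation}\label{idPhi}
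\frac d{dt}\int\Phi(\eta)\,dm+\int\Phi''(\eta)|\na\eta|^2dm+2\int_A\Phi(\eta)\,dz+2\int_W\big(\eta\Phi'(\eta)-\Phi(\eta)\big)n_r\,d\sigma=0 .
\end{equation}
If $\Phi$ is convex and nonnegative with $\Phi(0)=0$, the last three terms are nonnegative.

\medskip
In the rest of this section, $u=U[\xi]$ is a regular solution and $\eta\ge0$ solves the linear problem \eqref{eqeta} with a bounded datum $\eta_0$. One should think of $\eta$ as the part of $\xi$ that starts near the origin. We set
$$v=U[\eta],\qquad w=U[\xi-\eta],\qquad\Gamma(t)=\int\eta\,dm,\qquad\mu=\int|x|\,\eta_0\,dm,\qquad\ell(t)=\log\frac1t .$$
By \eqref{idf} with $f=1$, the circulation $\Gamma$ decreases, and only through the axis:
\begin{equation}\label{circ}
\Gamma'=-2\int_A\eta\,dz .
\end{equation}

\subsection{Estimates independent of the drift}

Let $N(t)=\iint\big(|\na(r\eta)|+r\eta\big)$ be the planar $W^{1,1}$ norm of $r\eta$. The trace, Sobolev and boundary strip inequalities in the Lipschitz domain $\Pi$ give, for all $h>0$,
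\begin{equation}\label{static}
\int_Wr\eta\,d\sigma\le CN,\qquad\iint(r\eta)^2\le CN^2,\qquad\int_{\{\operatorname{dist}(\cdot,\pa\Pi)\le h\}}\eta\,dm\le ChN .
\end{equation}
The first bound of the next lemma is obtained by Nash's method \cite{Nash}, which Feng and \v Sver\'ak \cite{FS} applied to the same equation in $\R^3$.

\begin{lem}\label{lemnash}
For $0<t\le e^{-1}$,
\begin{equation}\label{nash}
\|\eta(t)\|_{L^\infty}\le C\,\Gamma(t/2)\,t^{-3/2},\qquad\int_t^{2t}N^2\le C\,\Gamma(t/2)^2\,\ell(t).
\end{equation}
\end{lem}

\begin{proof}
Let $y_k=\int\eta^k\,dm$, with $k$ a power of $2$. As $n_r\ge0$ does not vanish identically, $\|\na f\|^2+\int_Wf^2n_r\,d\sigma$ controls $\|f\|_{H^1(\Omega)}^2$. By \eqref{idPhi} with $\Phi(\eta)=\eta^{2k}$ and Nash's inequality $\|f\|^{10/3}\le C\|f\|_{H^1}^2\|f\|_{L^1}^{4/3}$ for $f=\eta^k$, we find
$$y_{2k}'\le-c\,y_{2k}^{5/3}\,y_k^{-4/3},$$
with $c>0$ independent of $k$. If $y_k\le b_k\,t^{-3(k-1)/2}$, integration gives $y_{2k}\le b_{2k}\,t^{-3(2k-1)/2}$ with $b_{2k}=(Ck)^{3/2}b_k^2$. Starting from $b_1=\Gamma(0)$, we get $b_k^{1/k}\le C\Gamma(0)$, hence $\|\eta(t)\|_{L^\infty}\le C\Gamma(0)t^{-3/2}$. Taking $t/2$ as initial time yields the first bound.

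For the second one, let $G=\Gamma(t/2)$, which we may assume positive, and $\Phi(\eta)=(G+\eta)\log(1+\eta/G)$. After time $t/2$ we have $\int(G+\eta)\,dm\le CG$. By \eqref{idPhi} and the first bound,
$$\int_t^{2t}\!\!\int\frac{|\na\eta|^2}{G+\eta}\,dm\le\int\Phi(\eta(t))\,dm\le CG\,\ell(t).$$
The Cauchy-Schwarz inequality then gives $\int_t^{2t}\|\eta\|_{W^{1,1}(\Omega)}^2\le CG^2\ell(t)$. Finally $\iint\eta=-\iint r\pa_r\eta+\int_Wr\eta\,n_r\,d\sigma$, so that $N\le C\|\eta\|_{W^{1,1}(\Omega)}$ by the trace inequality in $\Omega$.
\end{proof}

\subsection{The vertical moment}

From now on we assume that, for some $M>0$ and $0<T\le e^{-6}$,
\begin{equation}\label{H}
\max_{0\le t\le T}\|u(t)\|\le M,\qquad\|\xi_0-\eta_0\|_{L^\infty}\le M .
\end{equation}
Constants $K$ may depend on $\Omega$, $\phi$, $M$, $T$, but not otherwise on the solution. By Lemma \ref{lemreg},
\begin{equation}\label{Hbis}
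\|v\|+\|w\|_{L^\infty}+\|w_r/r\|_{L^\infty}\le K\quad\text{on }[0,T].
\end{equation}
We introduce
$$Z=\int|z|\,\eta\,dm,\qquad Q=\iint\frac{v_r^2}r,\qquad\cZ(t)=\sup_{[0,t]}Z+\int_0^t\Big(Q+\int_A|z|\,\eta\,dz\Big)ds .$$
For Euler flows in a half-space, the moment $Z$ is decreasing, as shown by Choi and Jeong \cite{CJ}; see also \cite{GMT}. Space-time bounds on $v_r/r$ obtained from such moments go back to Chae and Imanuvilov \cite{CI}. What we exploit is that $Q$ is quadratic in $\eta$, whereas the following bound is linear.

\begin{lem}\label{lemZ}
For $t\le T$,
\begin{equation}\label{estZ}
\cZ(t)\le K\bigg[\mu+\Big(\int_0^t\Gamma(s)^{1/2}s^{-3/4}ds\Big)^2+\int_0^t\Gamma(s)\Big(\frac{\ell(s)}s\Big)^{1/2}ds\bigg].
\end{equation}
\end{lem}

\begin{proof}
From $r\eta=\pa_zv_r-\pa_rv_z$ and $\pa_rv_r+v_r/r+\pa_zv_z=0$, we obtain
$$v_z\,r\eta=\pa_z(v_rv_z)+\frac12\pa_r(v_r^2-v_z^2)+\frac{v_r^2}r .$$
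We integrate over $\Pi$, using $v_r=0$ on $A$ and $v_zn_z=-v_rn_r$ on $W$:
$$\int v_z\,\eta\,dm=Q+\frac12\int_Av_z^2\,dz-\frac12\int_W|v|^2n_r\,d\sigma .$$
By \eqref{nr}, the trace inequality and \eqref{divcurl}, the last integral is at most $C\|v\|\,\|v\|_{H^1}\le K\|r\eta\|$. We now take $f=-z=|z|$ in \eqref{idf}. With \eqref{static}, \eqref{Hbis} and $\Gamma\le N$, this gives
\begin{equation}\label{dZ}
Z'+Q+2\int_A|z|\,\eta\,dz\le K\|r\eta\|+KN .
\end{equation}
As $Z(0)\le\mu$, it remains to integrate the right-hand side in time.

Let $I=\int r^2\eta\,dm$ and $Y(t)=\int_0^t\|\eta\|_{L^\infty}^{1/2}$. We have $\Delta_*r^2=0$ and $\pa_nr^2\ge0$, so that by \eqref{idf}
\begin{equation}\label{dI}
I'\le2\int u_r\,r\eta\,dm,\qquad\text{while}\qquad\|r\eta\|\le\|\eta\|_{L^\infty}^{1/2}I^{1/2}.
\end{equation}
Hence $I^{1/2}\le C\mu^{1/2}+MY$, and $\int_0^t\|r\eta\|\le K(\mu+Y(t)^2)$. By \eqref{nash}, $Y(t)\le C\int_0^t\Gamma(s)^{1/2}s^{-3/4}ds$. For the last term of \eqref{dZ}, we use \eqref{nash} and the monotonicity of $\Gamma$ and $\ell$:
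$$\int_s^{2s}N\le C\,\Gamma(s/2)\,(s\,\ell(s))^{1/2}\le C\int_{s/4}^{s/2}\Gamma(s')\Big(\frac{\ell(s')}{s'}\Big)^{1/2}ds' .$$
Summing over $s=2^{-j}t$, $j\ge1$, concludes the proof.
\end{proof}

\subsection{Loss of circulation at the axis}

The next lemma is the heart of the argument. When the circulation is large, only a small fraction of it is lost as time doubles.

\begin{lem}\label{lemloss}
Let $0<4t\le T$, and write $\ell=\ell(t)$. Assume that for some $G$,
$$G\ge\ell^{\kappa},\qquad\Gamma(t/2)\le G,\qquad\cZ(4t)\le G\sqrt t\,\ell^3 .$$
Then $\Gamma(2t)-\Gamma(4t)\le CG\,\ell^{-2}$.
\end{lem}

\begin{proof}
Let $\langle\cdot\rangle$ denote the time average over $[t,2t]$. By the assumptions and Lemma \ref{lemnash}, we have on this interval
\begin{equation}\label{four}
\|\eta\|_{L^\infty}\le CGt^{-3/2},\qquad Z\le G\sqrt t\,\ell^3,\qquad\langle N^2\rangle\le CG^2t^{-1}\ell,\qquad\langle Q\rangle\le Gt^{-1/2}\ell^3 .
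\end{equation}
Set $h=\sqrt t\,\ell^{-10}$ and $R=\sqrt t\,\ell^{12}$.

\medskip
\emph{Step 1. Little circulation lies near the axis.} Let $\Gamma_R=\int_{\{r<R\}}\eta\,dm$ and $S=\Pi\cap\{r<2R,\ |z|<2R\}$. By mollification of an indicator function, we find $f\in C_c^\infty(S)$ with $0\le f\le1$ and $|\na^jf|\le Ch^{-j}$ for $j=1,2$, which vanishes for $r<h/2$ and equals $1$ on
$$\Pi\cap\{r<R,\ |z|<R,\ \operatorname{dist}(\cdot,\pa\Pi)>h\}.$$
In particular $|\Delta_*f|\le Ch^{-2}$. By \eqref{static},
$$\Gamma_R\le ChN+\frac ZR+\int f\eta\,dm .$$
Let $\psi$ be the stream function of $v$. The vertical segment going up from a point of $S$ remains in $S$ until it meets $W$, where $\psi=0$. Since $\pa_z\psi=-rv_r$, we deduce
$$\iint_S\frac{|\psi|}r\le2R\iint_S|v_r|\le CR^{5/2}Q^{1/2}.$$
By \eqref{stream} and two integrations by parts,
$$\int f\eta\,dm=-\iint\frac\psi r\,\Delta_*f\le Ch^{-2}R^{5/2}Q^{1/2}=Ct^{1/4}\ell^{50}Q^{1/2}.$$
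We average in time and use \eqref{four}. As $G^{1/2}\ge\ell^{121/2}$, we obtain
\begin{equation}\label{GammaR}
\langle\Gamma_R\rangle\le CG\ell^{-19/2}+G\ell^{-9}+CG^{1/2}\ell^{103/2}\le CG\ell^{-9}.
\end{equation}

\emph{Step 2. Improved $L^2$ bound.} Splitting the integral at $r=R$ and using \eqref{static},
$$\|\eta\|^2\le\|\eta\|_{L^\infty}\Gamma_R+\frac1R\iint(r\eta)^2\le\|\eta\|_{L^\infty}\Gamma_R+\frac{CN^2}R .$$
By \eqref{four} and \eqref{GammaR}, $\langle\|\eta\|^2\rangle\le CG^2t^{-3/2}\ell^{-9}$. We integrate \eqref{idPhi} with $\Phi(\eta)=\eta^2$ from $s\in[t,2t]$ to $4t$, and average in $s$:
\begin{equation}\label{axisL2}
\int_{2t}^{4t}\!\!\int_A\eta^2\,dz\,ds\le CG^2t^{-3/2}\ell^{-9}.
\end{equation}

\emph{Step 3. Conclusion.} We cut the axis at $|z|=H:=\sqrt t\,\ell^5$. By \eqref{circ}, the Cauchy-Schwarz inequality and \eqref{axisL2},
$$\Gamma(2t)-\Gamma(4t)\le C(tH)^{1/2}\big(G^2t^{-3/2}\ell^{-9}\big)^{1/2}+\frac{2\cZ(4t)}H\le CG\ell^{-2}.$$
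This proves the lemma.
\end{proof}

\subsection{Upper bound on the circulation}

\begin{prop}\label{propmain}
There exist $K_0,K_1\ge1$ and $T_1\in(0,T/4]$, depending only on $\Omega$, $M$, $T$, such that \eqref{H} implies, for all $0<t\le T_1$,
\begin{equation}\label{mainest}
\Gamma(t)\le B(t):=K_0\,\ell(t)^\kappa+\frac{\mu}{\sqrt t\,\ell(t)^3},\qquad\cZ(t)\le K_1\big(\mu+\sqrt t\,\ell(t)^{\kappa+1}\big).
\end{equation}
\end{prop}

\begin{proof}
We shall choose $T_1$ first and $K_0$ next. In this proof, the constants $K$ and $K_*$ depend on neither. On $(0,e^{-6}]$ the function $\sqrt t\,\ell^3$ is increasing, $B$ is decreasing, and $B(t/4)\le2^\kappa B(t)$. Since $s^{-1}\ell(s)^{-3/2}$ is integrable at $0$, we also have
\begin{equation}\label{intB}
\mu+\Big(\int_0^tB^{1/2}s^{-3/4}ds\Big)^2+\int_0^tB\,\Big(\frac\ell s\Big)^{1/2}ds\le C\big(\mu+K_0\sqrt t\,\ell(t)^{\kappa+1}\big)\le CB(t)\sqrt t\,\ell(t)^3 .
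\end{equation}
By Lemma \ref{lemZ}, the first bound in \eqref{mainest} thus implies the second.

Suppose that the first bound fails. As $\Gamma$ is bounded and $B(t)\to\infty$ when $t\to0$, there is a first time $t_0\in(0,T_1)$ at which $\Gamma(t_0)=B(t_0)=:G$. Then $\Gamma\le B$ before $t_0$ and $\Gamma\le G$ after $t_0$. Lemma \ref{lemZ} and \eqref{intB} give, for $t_0\le t\le T$,
$$\cZ(t)\le KG\sqrt{t_0}\,\ell(t_0)^3+KG\,(t\,\ell(t))^{1/2}\le KG\sqrt t\,\ell(t)^3 .$$
Consequently there is $K_*$ such that, for all $t\in[t_0/2,T_1]$,
$$\ell(t)^\kappa\le K_*G,\qquad\Gamma(t/2)\le B(t_0/4)\le K_*G,\qquad\cZ(4t)\le K_*G\sqrt t\,\ell(t)^3 .$$
We apply Lemma \ref{lemloss}, with $K_*G$ in place of $G$, at all the times $t=2^{j-1}t_0\le T_1$, $j\ge0$. The intervals $[2t,4t]$ cover $[t_0,2T_1]$, so that
$$G-\Gamma(2T_1)\le CK_*G\sum_{i\ge0}\big(\ell(T_1)+i\log2\big)^{-2}\le\frac{CK_*G}{\ell(T_1)} .$$
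We fix $T_1$ so small that this is at most $G/2$. Half of the circulation then survives until time $2T_1$, however small $t_0$ may be.

By \eqref{nash}, $\|\eta(2T_1)\|_{L^\infty}\le CGT_1^{-3/2}$. We can therefore pick $f\in C_c^\infty(\Pi)$, $0\le f\le1$, depending only on $\Omega$ and $T_1$, such that $\int(1-f)\,\eta(2T_1)\,dm\le G/4$. At time $2T_1$,
$$\frac G4\le\int f\eta\,dm=\iint\big(v_z\pa_rf-v_r\pa_zf\big)\le C_f\|v\|\le C_fK .$$
As $G\ge K_0$, this is impossible if $K_0>4C_fK$.
\end{proof}

\section{3D ill-posedness}\label{secill}

\subsection{Inflation of the energy}

We prove a form of Theorem \ref{thminf} that is stable under perturbation of the data.

\begin{lem}\label{lemign}
For all $M,T>0$ there is $\lambda_0>0$ with the following property. Let $\lambda<\lambda_0$, and let $\xi_0$ and $\eta_0\ge0$ be bounded functions such that
\begin{equation}\label{ign}
\|\xi_0-\eta_0\|_{L^\infty}\le M,\qquad\int|x|\,\eta_0\,dm<4\lambda\gamma_\lambda,\qquad\int\min(\eta_0,\gamma_\lambda\phi_\lambda)\,dm>\frac{\gamma_\lambda}2 .
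\end{equation}
Then the regular solution with datum $\xi_0$ satisfies $\max_{[0,T]}\|u\|>M$.
\end{lem}

\begin{proof}
We may assume $T\le e^{-6}$. If the conclusion fails, then \eqref{H} holds. Write $l=|\log\lambda|$ and $\gamma=\gamma_\lambda=l^{\kappa+2}$, and consider the time $t=\lambda^2/l^2$. For small $\lambda$ we have $t\le T_1$ and $2l\le\ell(t)\le4l$. Proposition \ref{propmain} gives
\begin{equation}\label{toosmall}
\Gamma(t)\le K\gamma\,l^{-2},\qquad\cZ(t)\le K\gamma\lambda .
\end{equation}
We show that $t$ is too short for the ring to have lost so much. Let $\tilde\eta$ solve \eqref{eqeta} with datum $\min(\eta_0,\gamma\phi_\lambda)$. By Lemma \ref{lemreg}, $0\le\tilde\eta\le\eta$ and $\tilde\eta\le C\gamma\lambda^{-3}$. Cutting the axis at $|z|=\lambda l$, we find
$$2\int_0^t\!\!\int_A\tilde\eta\,dz\,ds\le Ct\,\lambda l\,\gamma\lambda^{-3}+\frac{2\cZ(t)}{\lambda l}\le\frac{K\gamma}l .$$
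By \eqref{circ} for $\tilde\eta$, it follows that $\Gamma(t)\ge\gamma/2-K\gamma/l$. This contradicts \eqref{toosmall} for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thminf}]
We have $\|r\gamma_\lambda\phi_\lambda\|_{L^q}\le C\gamma_\lambda\lambda^{3/q-2}$, which tends to $0$ for $q<3/2$. The convergence of the data follows from \eqref{divcurl}. Since $|x|<3\lambda$ on the support of $\phi_\lambda$, Lemma \ref{lemign} applies with $\eta_0=\gamma_\lambda\phi_\lambda$ and any $M\ge\|\bar\xi_0\|_{L^\infty}$.
\end{proof}

\subsection{Construction of spontaneous solutions}

To pass to the limit $\lambda\to0$, we need to know that the energy is still small at small times. We use the inequalities
\begin{align}
\|v\|&\le C\,\|\eta\|_{L^\infty}^{1/12}\,I^{3/8}\,\Gamma^{13/24},\label{HS}\\
\|r\eta\|_{L^q}&\le\|\eta\|_{L^\infty}^{1-1/q}\,I^{1/2}\,\Gamma^{1/q-1/2},\qquad1\le q\le2,\label{Hold}
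\end{align}
where as before $I=\int r^2\eta\,dm$. See \cite{FS,GS} for weighted inequalities of this type in $\R^3$.

The second one is H\"older's inequality. For the first one, extend the stream function $\psi$ of $v$ by zero to the half-plane $\{r>0\}$. We have $\|v\|^2=\iint|\na\psi|^2/r$, and $\iint\psi^2/r^3\le\|v\|^2$ by Hardy's inequality. On each square $P=[\rho,2\rho]\times[k\rho,(k+1)\rho]$, with $\rho$ dyadic and $k$ an integer, the planar Sobolev inequality gives
$$\Big(\iint_P\psi^{12}r^{-8}\Big)^{1/6}\le C\iint_P\Big(\frac{|\na\psi|^2}r+\frac{\psi^2}{r^3}\Big).$$
Summing over the squares, we get $\|r^{-3/4}\psi\|_{L^{12}}\le C\|v\|$. Since $\|v\|^2=\int\psi\eta\,dm$, it follows that $\|v\|\le C\|r^{3/4}\eta\|_{L^{12/11}}$. H\"older's inequality applied to $r^{3/4}\eta=\eta^{1/12}(r^2\eta)^{3/8}\eta^{13/24}$ yields \eqref{HS}.

\begin{proof}[Proof of Theorem \ref{thmrest}]
Let $C_0$ be such that $\|U[\xi]\|\le C_0\|\xi\|_{L^\infty}$, and let $\Lambda=\|\bar\xi_0\|_{L^\infty}$.

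\medskip
\emph{Step 1. Choice of the amplitude.} Consider the regular solution with datum $\bar\xi_0+\alpha\phi_\lambda$. The quantity $\max_{[0,T]}\|u\|$ is continuous in $\alpha$. It is at most $C_0\Lambda<E$ for $\alpha=0$. By Theorem \ref{thminf}, it exceeds $E$ for $\alpha=\gamma_\lambda$ if $\lambda$ is small. We choose $\alpha_\lambda\in(0,\gamma_\lambda)$ for which it equals $E$, and denote by $u^\lambda=U[\xi^\lambda]$ the corresponding solution. Let $\eta^\lambda$ solve \eqref{eqeta} with datum $\alpha_\lambda\phi_\lambda$. Then \eqref{H} holds on $[0,\min(T,e^{-6})]$ with $M=\max(E,\Lambda)$, and $\mu\le3\lambda\gamma_\lambda$.

\medskip
\emph{Step 2. Uniform bounds.} Set $a=\kappa+2$ and $s=t+\lambda^2$. We claim that for $0\le t\le T_1$ and small $\lambda$,
\begin{equation}\label{unif}
\Gamma(t)\le K\ell(s)^a,\qquad\|\eta^\lambda(t)\|_{L^\infty}\le Ks^{-3/2}\ell(s)^a .
\end{equation}
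For $t\le\lambda$, the first bound follows from $\Gamma\le\gamma_\lambda$. For $t\ge\lambda$, it follows from \eqref{mainest}, because $\mu/\sqrt t\le3\gamma_\lambda\sqrt\lambda\le C$. The second bound follows from the maximum principle for $t\le\lambda^2$, and from \eqref{nash} for $t\ge\lambda^2$.

We now write $u_r=v_r+w_r$ in \eqref{dI}, and use \eqref{Hbis}, \eqref{HS} and \eqref{unif}:
$$I'\le C\|\eta^\lambda\|_{L^\infty}^{7/12}\,\Gamma^{13/24}\,I^{7/8}+KI\le Ks^{-7/8}\ell(s)^{9a/8}I^{7/8}+KI .$$
This is a linear inequality for $I^{1/8}$, and $I(0)\le4\lambda^2\gamma_\lambda\le Cs\,\ell(s)^a$. Hence $I(t)\le Ks\,\ell(s)^{9a}$. Going back to \eqref{HS} and \eqref{Hold}, we obtain
\begin{equation}\label{small}
\|U[\eta^\lambda(t)]\|\le Ks^{1/4}\ell(s)^{4a},\qquad\|r\eta^\lambda(t)\|_{L^q}\le Ks^{\frac3{2q}-1}\ell(s)^{5a}\quad(1\le q\le2).
\end{equation}

\emph{Step 3. Passage to the limit.} Let $\zeta^\lambda=\xi^\lambda-\eta^\lambda$, so that $|\zeta^\lambda|\le\Lambda$. By \eqref{unif} and Lemma \ref{lemreg}, applied from any positive time, a subsequence of $(\eta^\lambda,\zeta^\lambda)$ converges to some $(\eta,\zeta)$ in $C^\infty_{loc}((0,\infty)\times\overline\Omega)$. The field $u=U[\eta+\zeta]$ is a smooth solution of \eqref{NS}-\eqref{BC} for $t>0$, and $\eta$ satisfies \eqref{small} with $s=t$.

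By \eqref{small}, there are $\delta>0$ and $E'<E$ such that $\|u^\lambda(t)\|\le C_0\Lambda+\|U[\eta^\lambda(t)]\|\le E'$ for $t\le\delta$ and small $\lambda$. The value $E$ is thus attained on $[\delta,T]$, where the convergence is uniform. Therefore $\sup_{(0,T]}\|u\|=E$, and this value is attained.

\medskip
\emph{Step 4. Initial condition.} For $f\in C_c^\infty(\Pi)$ and $t\le T$, identity \eqref{idf} and the bound $\|u^\lambda\|\le E$ give $|\int f(\zeta^\lambda(t)-\bar\xi_0)\,dm|\le K_f\,t$. Identity \eqref{idPhi} gives $\|\zeta^\lambda(t)\|\le\|\bar\xi_0\|$. Both bounds pass to the limit, so that $\zeta(t)\to\bar\xi_0$ weakly, and then strongly, in $L^2$ as $t\to0$. By \eqref{small} and \eqref{divcurl}, $u(t)\to U[\bar\xi_0]$ in $W^{1,q}$ for all $q<3/2$, and
$$\|u(t)\|_{W^{1,3/2}}\le K\ell(t)^{5a},\qquad\|u(t)\|_{H^1}\le Kt^{-1/4}\ell(t)^{5a}\qquad(0<t\le T_1).$$
In particular $u\in\cE_{T'}$ for all $T'$. We test the vorticity equation on $(\varepsilon,T')$ and let $\varepsilon\to0$. This gives \eqref{weak3} with $\omega_0=\curl U[\bar\xi_0]$.
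\end{proof}

\begin{rem}\label{remsharp}
Take the datum $\alpha\phi_\lambda$ with $\alpha$ fixed. Then \eqref{unif} holds without logarithms, and the computation of Step 2 gives $\|u(t)\|\le C_\alpha(t+\lambda^2)^{1/4}$. An unbounded circulation is thus needed in Theorem \ref{thminf}. So is the nonlinearity: for the Stokes equation, $\Gamma$, $I$ and $\|\eta\|_{L^\infty}$ are nonincreasing, and \eqref{HS} shows that the solution with datum $\gamma_\lambda\phi_\lambda$ remains $O(\gamma_\lambda\sqrt\lambda)$ in $L^2$ for all times.
\end{rem}

\subsection{Generic blow-up}

\begin{proof}[Proof of Theorem \ref{thmnon}]
For $k\ge1$, let $O_k$ be the set of the elements of $X$ that have a neighborhood in which every bounded datum generates a regular solution with $\max_{[0,1/k]}\|u\|>k$. This set is open. Let us show that it is dense.

Let $\bar\xi\in X$ be bounded, and set $\Lambda=\|\bar\xi\|_{L^\infty}$, $M=\max(k,\Lambda)$, $T=1/k$. As $\|\gamma_\lambda\phi_\lambda\|_X\to0$, it is enough to prove that $\bar\xi+\gamma_\lambda\phi_\lambda\in O_k$ for small $\lambda$. To any $\xi_0\in X$ we associate $\eta_0=(\xi_0-\Lambda)_+$. The first condition of \eqref{ign} then always holds. The two integrals in \eqref{ign} are continuous functions of $\xi_0\in X$; for the second one, we use that $|x|\ge\lambda$ on the support of $\phi_\lambda$. When $\xi_0=\bar\xi+\gamma_\lambda\phi_\lambda$, we have
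$$(\gamma_\lambda\phi_\lambda-\Lambda)_+\le\eta_0\le\gamma_\lambda\phi_\lambda ,$$
so that the first integral is at most $3\lambda\gamma_\lambda$ and the second is at least $\gamma_\lambda-C\Lambda\lambda^3$. For small $\lambda$, conditions \eqref{ign} hold in a whole neighborhood of this datum, and Lemma \ref{lemign} gives the claim.

By Baire's theorem, $\bigcap_kO_k$ is a dense $G_\delta$. Its elements satisfy (a) by definition. If a solution as in (b) existed, the data $\xi(1/j)$ would be bounded and converge to $\xi_*$ in $X$. By uniqueness, their regular solutions would be $U[\xi(1/j+\cdot)]$ on $[0,T/2]$ for large $j$. These are bounded in $L^2$ by $C\max_{[0,T]}\|\xi\|_X$, in contradiction with (a).
\end{proof}

\section{Final comments}

The weak boundary layer of \cite{DGV} and the effects found here have the same cause: under \eqref{BC} the wall neither creates nor destroys circulation. In the plane, a vortex of circulation $\Gamma$ whose size is comparable to its distance to the wall has energy of order $\Gamma^2$, whatever this size. In space, a ring of size $\rho$ has energy of order $\Gamma^2\rho$. If it keeps its circulation while it grows, its energy increases, and the wall provides the difference.

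In quantitative terms, the ring \eqref{ring} has Reynolds number $\mathrm{Re}=\gamma_\lambda$ and initial energy $O(\lambda\gamma_\lambda^2)$. Theorem \ref{thminf} therefore gives smooth unforced flows whose energy is multiplied by at least $\exp(c\,\mathrm{Re}^{1/123})$ for large $\mathrm{Re}$. For computations, it means that a convergent scheme for \eqref{NS}-\eqref{BC} in a sphere cannot satisfy a bound on the energy, uniform in the resolution, in terms of the $L^2\times H^{-1/2}$ norm of the data. This does not conflict with the use of \eqref{BC} to approximate a given smooth Euler flow, since our data are large in every norm that controls the vorticity pointwise.

Several questions remain open. We do not know the optimal power of the logarithm in \eqref{ring}. Our proofs use the symmetry of the domain, although the mechanism is local near one boundary point. As said in Remark \ref{remscope}, the data of Theorem \ref{thmnon} might still admit weak solutions outside their symmetry and sign class. Finally, swirl-free flows with bounded $\xi$ are global, so that our results do not decide whether the wall can cause a strong solution to blow up.

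\appendix

\section{Regular swirl-free solutions -- Proof of Lemma \ref{lemreg}}\label{appA}

Let $\widetilde\Omega=\{(y,z)\in\R^4\times\R:\ (|y|,0,z)\in\Omega\}$. By Whitney's theorem on even functions, the smooth rotation invariant functions, in $\R^3$ as in $\R^5$, are the smooth functions of $(r^2,z)$. Hence $\widetilde\Omega$ is a smooth bounded domain, and $\beta=2n_r/r$ is smooth and nonnegative on its boundary. We identify functions of $(r,z)$ with functions on $\widetilde\Omega$ that are radial in $y$.

Writing $\psi=r^2\Psi$, problem \eqref{stream} becomes $-\Delta\Psi=\xi$ in $\widetilde\Omega$, $\Psi\vert_{\pa\widetilde\Omega}=0$, and
$$U_r=-r\,\pa_z\Psi,\qquad U_z=2\Psi+r\,\pa_r\Psi .$$
Elliptic regularity gives $\|\Psi\|_{C^1}\le C\|\xi\|_{L^\infty}$, which is the first assertion. Equation \eqref{eqeta} becomes
$$\pa_t\eta+b[\xi]\cdot\na\eta=\Delta\eta\ \text{ in }\widetilde\Omega,\qquad\pa_n\eta+\beta\eta=0\ \text{ on }\pa\widetilde\Omega,\qquad b[\xi]=\big(-y\,\pa_z\Psi,\ 2\Psi+y\cdot\na_y\Psi\big),$$
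with $\|b[\xi]\|_{L^\infty}\le C\|\xi\|_{L^\infty}$.

The heat semigroup $S(t)$ with this Robin condition preserves positivity and the symmetry, and is a contraction of $L^\infty$. It satisfies $\|\na S(t)f\|_{L^\infty}\le Ct^{-1/2}\|f\|_{L^\infty}$ for $t\le1$, see \cite[Chapter 3]{Lun}. Consider the integral equation
\begin{equation}\label{duh}
\eta(t)=S(t)\eta_0-\int_0^tS(t-s)\big(b[\xi]\cdot\na\eta\big)(s)\,ds
\end{equation}
with the norm $\sup_{0<t\le\delta}\big(\|\eta(t)\|_{L^\infty}+\sqrt t\,\|\na\eta(t)\|_{L^\infty}\big)$. The integral is a bilinear map of $(\xi,\eta)$, of norm $O(\sqrt\delta)$. The contraction principle solves both the nonlinear problem $\eta=\xi$ and the linear one, on a time interval that depends only on $\|\xi_0\|_{L^\infty}$, with locally Lipschitz dependence on the data. The solutions are continuous in time with values in $L^2$.

By \eqref{duh}, the solutions and their gradients are H\"older continuous for $t>0$. As $b[\xi]$ is at least as regular as $\xi$, parabolic Schauder estimates \cite[Chapter 5]{Lun} give smoothness for $t>0$, with the bounds (iii). If $\xi_0\in C_c^\infty(\Omega)$, all compatibility conditions hold and the solution is smooth up to $t=0$.

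Since $\beta\ge0$, the classical maximum principle applies from any time $s>0$. Moreover $\|\eta(s)-S(s)\eta_0\|_{L^\infty}=O(\sqrt s)$. Letting $s\to0$ gives the sign property and the monotonicity of the $L^\infty$ norm. The latter makes the solutions global.

Finally, a solution in the class of the lemma is classical after any time $s>0$, so that it coincides there with the solution just constructed from its value at time $s$. In particular its gradient is $O((t-s)^{-1/2})$, uniformly in $s$. Letting $s\to0$ shows that it solves \eqref{duh} with finite norm, and uniqueness follows. \qed

\end{document}
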